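\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\D}{\mathrm{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
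\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title[Reconstruction of singular surfaces]{Reconstruction of singular projective surfaces from the derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all Fourier--Mukai partners of a normal complex projective surface whose Gorenstein singular points are Du Val, unless the surface is Gorenstein with numerically trivial canonical class. The partners are the iterated flops of the surface and, in the elliptic case, of its relative Jacobians. Together with the work of Bridgeland--Maciocia and Kawamata on smooth surfaces, this settles the reconstruction problem for all surfaces with rational singularities other than singular K3 and Enriques surfaces.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

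\section{Introduction}

Two projective varieties are Fourier--Mukai partners if their categories of perfect complexes are equivalent. The reconstruction problem asks for all partners of a given variety. Bondal and Orlov \cite{BO} showed that a smooth variety with ample or anti-ample canonical bundle is its own only partner. For smooth surfaces there is a complete answer, due to Bridgeland and Maciocia \cite{BM} and Kawamata \cite{Kaw}. Non-trivial partners occur only for K3 surfaces, abelian surfaces and minimal elliptic fibrations. When the canonical class is not numerically trivial they are the relative Jacobians constructed by Bridgeland \cite{Bri}.

For singular varieties, the Bondal--Orlov theorem has been extended to the Gorenstein case \cite{Bal}; see also \cite{IO}. Several classes of singularities are known to be preserved by equivalences \cite{HLS,GL,Lan}. Without any positivity assumption, Spence \cite{Spe} completed the proof that an integral complex projective curve is determined by its perfect complexes. His theorem handles the strictly Cohen--Macaulay (that is, non-Gorenstein) curves, and leaves higher dimensions open. In this paper we treat surfaces.

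In dimension two there are two sources of partners. Let $X$ be a normal projective surface, and assume that
\begin{equation}\tag{$*$}
\text{every Gorenstein singular point of $X$ is Du Val.}
\end{equation}
This holds if $X$ has rational singularities, and it places no restriction on the non-Gorenstein points. Let $\sigma:S\to X$ be the minimal resolution of the Du Val points, leaving the other singular points untouched. A \emph{$(-2)$-curve} is a smooth rational curve of self-intersection $-2$ in the smooth locus of $S$. A \emph{configuration} is a finite set $\Gamma$ of $(-2)$-curves with negative definite intersection matrix. It contracts to Du Val points on a projective surface $S_\Gamma$. Thus $X=S_\Delta$ for a configuration $\Delta$.

Suppose that $\Lambda=\Delta\cup\{C\}$ is a configuration with $C\notin\Delta$. If $w_\Lambda$ is the longest element of its Weyl group, then $\iota=-w_\Lambda$ permutes $\Lambda$. We call $S_{\iota(\Delta)}$ the \emph{flop} of $X$ along $C$. It is obtained from $X$ by contracting $C$ and then extracting $\iota(C)$.

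For the second source, suppose that $X$ is Gorenstein. A \emph{minimal elliptic fibration} on $X$ is a morphism to a smooth curve whose general fiber $F$ is an elliptic curve, such that $K_X$ has degree zero on every curve in a fiber. Let $\lambda_X$ be the greatest common divisor of the numbers $L\cdot F$ for $L\in\Pic X$. For $a,b>0$ with $\gcd(b,a\lambda_X)=1$, we construct in Proposition \ref{jac} a \emph{relative Jacobian} $J_X(a,b)$. Its general points are the stable bundles of rank $a$ and degree $b$ on the fibers.

\begin{thmA}
Let $X$ be a normal projective surface satisfying $(*)$. If $X$ is Gorenstein, assume that $K_X$ is not numerically trivial. Let $Y$ be any projective variety. Then $\Perf X\cong\Perf Y$ if and only if $Y$ is obtained by a finite, possibly empty, sequence of flops from
\begin{enumerate}
\item the surface $X$, or
\item a relative Jacobian $J_X(a,b)$, in case $X$ is Gorenstein and has a minimal elliptic fibration.
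\end{enumerate}
\end{thmA}

The surface $X$ need not be minimal or $\Q$-Gorenstein, and $Y$ is not assumed normal. The first consequence is the two-dimensional counterpart of Spence's theorem.

\begin{corB}
The partners of a strictly Cohen--Macaulay normal projective surface satisfying $(*)$ are exactly its iterated flops. In particular, a singular normal projective surface with no Gorenstein singular point is determined by its category of perfect complexes.
\end{corB}

\begin{corC}
Let $X$ be as in Theorem A. Every partner of $X$ is a normal surface with the same singularities as $X$, up to analytic isomorphism. There are only finitely many partners if $X$ has a minimal elliptic fibration, if $S$ has finitely many $(-2)$-curves, or if a resolution of $X$ has positive Kodaira dimension.
\end{corC}

Two kinds of singular normal surfaces are not covered: K3 and Enriques surfaces with Du Val points, and surfaces with an irrational Gorenstein point. We prove nothing about these.

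That flops give equivalences is a global form of a known fact about partial resolutions of Du Val singularities; see Iyama and Wemyss \cite{IW}. Transforms on singular elliptic fibrations were studied in \cite{BK,HLS}. The closest work to our construction of $J_X(a,b)$ is that of Yoshioka \cite{Yos}, on transforms of perverse coherent sheaves on resolutions of Du Val surfaces. The main content of Theorem A is that there are no other partners.

The paper has two parts. Section 2 collects what we need about kernels and flops. Section 3 contains the proof. On a curve, an equivalence which sends general points to points does so everywhere. On a surface this can fail along a curve $Z$ on which the canonical class has degree zero. The curve $Z$ need not be contractible, and its Weyl group can be of indefinite type. We make no attempt to describe the equivalence along $Z$. Instead we prove that the transform of a hyperplane section always has an \emph{effective} cycle (Proposition \ref{eff}), although it is in general a complex. Spherical twists then reduce this cycle until it defines a morphism $S\to Y$.

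Effectivity is proved by deforming a neighborhood of $Z$ so generically that the complex becomes a sheaf. The idea of simplifying a complex by a generic formal deformation comes from Huybrechts, Macr\`i and Stellari \cite{HMS}. The rigidity of cohomology sheaves is an argument of Mukai \cite{Muk}, as used in \cite{BM,IU}. The passage from an effective cycle to a morphism is modeled on Burns and Rapoport \cite{BR}.

\subsection*{Conventions}
We work over $\C$. A variety is an integral projective scheme, and points are closed unless stated otherwise. Functors are derived, and equivalences are $\C$-linear and triangulated. Numerical equivalence is written $\equiv$.

If a complex $E$ on a surface has support of dimension at most one, then $[E]=\sum_i(-1)^i[\cH^i(E)]$ denotes its one-dimensional cycle. If this support is complete and lies in the smooth locus, then for perfect $G$ we have
\begin{equation}\label{RR}
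\chi(G,E)=\rk(G)\,\chi(E)-c_1(G)\cdot[E],\qquad \chi(E,G)=\chi(G,E)+\rk(G)\,K\cdot[E].
\end{equation}
In particular $\chi(E,E)=-[E]^2$.

\section{Derived categories of sheaves}

We first study the support of the kernel of an equivalence, and then turn to flops. Throughout, $X=S_\Delta$ is a normal projective surface satisfying $(*)$.

\subsection{Fourier--Mukai partners}
The following is due to Lunts--Orlov \cite{LO} and Ballard \cite{Bal}; see \cite[Section 2]{Spe}.

\begin{lemma}\label{FM}
An equivalence $\Phi:\Perf Y\to\Perf X$ between projective varieties is an integral functor with kernel $\cK\in\D^b(Y\times X)$. This kernel also gives equivalences $\D^b(Y)\cong\D^b(X)$ and $\D(\Qcoh Y)\cong\D(\Qcoh X)$. If $\omega^\bullet$ denotes the dualizing complex, then $\Phi(P\otimes\omega_Y^\bullet)\cong\Phi(P)\otimes\omega_X^\bullet$ for all $P\in\Perf Y$.
\end{lemma}

Fix such a $\Phi$ and put $W=\supp\cK$. Its fiber over $y\in Y$ is $W_y=\supp\Phi(k(y))$. Since $\Hom^*(k(x),\Phi k(y))=\Hom^*(\Phi^{-1}k(x),k(y))$, its fiber over $x\in X$ is $W^x=\supp\Phi^{-1}(k(x))$. These fibers are supports of indecomposable objects, so they are non-empty and connected.

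\begin{lemma}\label{gor}
We have $\dim Y=2$. If $(y,x)\in W$, then $y$ is a Gorenstein point if and only if $x$ is. In that case $K_X$ has degree zero on every curve in $W_y$, and $K_Y$ has degree zero on every curve in $W^x$.
\end{lemma}

\begin{proof}
Let $y$ be Gorenstein and let $P$ be a perfect complex with support $\{y\}$, such as a Koszul complex. Then $G=\Phi(P)$ has support $W_y$, and
\[
G\otimes\omega_X^\bullet\cong G[\dim Y]
\]
by Lemma \ref{FM}. Taking derived fibers at $x\in W_y$ shows that $\omega_X^\bullet\otimes k(x)$ is one-dimensional and lies in degree $-\dim Y$. So $x$ is Gorenstein and $\dim Y=2$.

Now pull $G$ back to the normalization of a curve in $W_y$. Some cohomology sheaf has positive rank, and it is unchanged by tensoring with $\omega_X$. Hence $\omega_X$ has degree zero on the curve. The same arguments apply to $\Phi^{-1}$.
\end{proof}

\begin{definition}
The equivalence $\Phi$ is \emph{birational} if some $W_y$ is finite.
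\end{definition}

\begin{lemma}\label{std}
If $X$ is not Gorenstein, then $\Phi$ is birational. If $\Phi$ is birational, there are isomorphic dense open sets $U_Y\subset Y$ and $U_X\subset X$ with the following properties.
\begin{enumerate}
\item Over both $U_Y\times X$ and $Y\times U_X$, the kernel is a shifted line bundle on the graph of the isomorphism $U_Y\cong U_X$.
\item The complements of $U_Y$ and $U_X$ consist of Gorenstein points.
\item The set $X\setminus U_X$ is a union of curves on which $K_X$ has degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_Y$ and $U_X$ be the open sets over which $W$ is finite. For $y\in U_Y$, the complex $\Phi(k(y))$ is supported at one point $x$. It has no negative self-extensions and only scalar endomorphisms, so it is a shift of $k(x)$ \cite[Section 3]{Spe}. Thus $W^x=\{y\}$. By symmetry, $W$ induces a bijection $U_Y\to U_X$.

The direct image of $\cK$ on $U_Y$ has one-dimensional derived fibers, so it is a shifted line bundle. Hence over $U_Y$ the kernel is a shifted line bundle on the graph of a bijective morphism $U_Y\to U_X$. This morphism is an isomorphism because $X$ is normal.

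The surface $X$ has finitely many non-Gorenstein points. By Lemma \ref{gor}, $W_y$ is therefore finite whenever $y$ is not Gorenstein. This gives the first assertion and (2). Finally, $X\setminus U_X$ is covered by the connected positive-dimensional sets $W_y$ with $y\notin U_Y$, which gives (3).
\end{proof}

\subsection{Flops}
The next statement is local on $X$; see \cite[Section 2.1]{KKS}.

\begin{lemma}\label{desc}
The functor $\sigma^*:\Perf S_\Delta\to\Perf S$ is fully faithful. Its image consists of the objects $P$ with $\Hom^*(P,\cO_C(-1))=0$ for all $C\in\Delta$.
\end{lemma}

For a $(-2)$-curve $C$, let $T_C$ be the spherical twist along $\cO_C(-1)$. It is an autoequivalence of $\Perf S$ whose kernel agrees with that of the identity outside $C\times C$. The twists along the curves of a configuration satisfy the braid relations \cite{ST}.

\begin{lemma}\label{flop}
A flop of $X$ is a Fourier--Mukai partner of $X$.
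\end{lemma}

\begin{proof}
Let $\Lambda$ and $\iota$ be as in the introduction, and let $T$ be the product of twists given by a reduced expression for $w_\Lambda$. The braid relations imply $TT_C\cong T_{\iota(C)}T$ for every $C\in\Lambda$. Put $A=T(\cO_C(-1))$ and $B=\cO_{\iota(C)}(-1)$. Then $T_{\iota(C)}(A)\cong A[-1]$, so there is a triangle
\[
\Hom^*(B,A)\otimes B\to A\to A[-1].
\]
The second map is zero since $A$ is spherical. Thus $A$ is a shift of $B$. By Lemma \ref{desc}, $T$ carries $\Perf S_\Delta$ onto $\Perf S_{\iota(\Delta)}$.
\end{proof}

Let $Q$ be the free abelian group on the $(-2)$-curves of $S$. The reflections $s_C(\beta)=\beta+(\beta\cdot C)C$ generate a Coxeter group $\mathsf W$, which acts on $Q$ and on Cartier divisors, preserving intersection numbers. A \emph{root} is an element $w(C)\in Q$. The coefficients of a root are all non-negative or all non-positive, and the length of $w$ is the number of positive roots which it makes negative. The following is a theorem of Deodhar \cite{Deo} in geometric language. We include the short argument.

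\begin{lemma}\label{deo}
If $\Gamma$ is a configuration and $w(\Z\Delta)=\Z\Gamma$ for some $w\in\mathsf W$, then $S_\Gamma$ is obtained from $S_\Delta$ by a sequence of flops.
\end{lemma}

\begin{proof}
The set $w(\Delta)$ is a base of the root system of $\Gamma$. After multiplying $w$ by an element of the Weyl group of $\Gamma$, we may assume $w(\Delta)=\Gamma$.

If $w\neq1$, choose $C$ with $w(C)$ negative and put $\Lambda=\Delta\cup\{C\}$. Then $C\notin\Delta$, so $w(C)$ has a negative coefficient outside $\Gamma$. Consequently $w$ makes negative every positive root of $\Lambda$ that involves $C$. There are thus finitely many such roots, and $\Lambda$ is a configuration. These are exactly the positive roots made negative by $\nu=w_\Lambda w_\Delta$, so $w\nu^{-1}$ is shorter than $w$. It sends $\nu(\Delta)=\iota(\Delta)$ to $\Gamma$, and we conclude by induction.
\end{proof}

\begin{remark}
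Flops can change the isomorphism class. Let $\{C_1,C_2\}$ be a configuration of type $A_2$. The surfaces $S_{\{C_1\}}$ and $S_{\{C_2\}}$ are flops of each other. They are isomorphic only if an automorphism of $S$ sends $C_1$ to $C_2$.
\end{remark}

\section{Reconstruction for projective surfaces}

The proof of Theorem A needs two preliminary results. The first is the effectivity statement, which controls birational equivalences. The second constructs the relative Jacobians, which reduce every other equivalence to a birational one.

\subsection{Preliminaries: Effective cycles}

\begin{proposition}\label{eff}
Let $V$ be a smooth quasi-projective surface covered by two affine open sets $V_1,V_2$. Let $Z\subset V$ be a finite union of complete curves on which $K_V$ has degree zero. Suppose that $E\in\Perf V$ satisfies:
\begin{enumerate}
\item $E|_{V\setminus Z}$ is a line bundle on a smooth affine curve closed in $V\setminus Z$, placed in degree zero;
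\item $\Ext^2_V(E,E)=0$;
\item the restriction $\Ext^1_V(E,E)\to\Ext^1_{V\setminus Z}(E,E)$ is injective.
\end{enumerate}
Then the cycle $[E]$ is effective.
\end{proposition}

\begin{proof}
\emph{Step 1: a generic deformation of $V$.}
Put $\beta_0=\sum_{i\neq0}[\cH^i(E)]$. This is an effective divisor supported on $Z$. Coherent sheaves on $V$ have no $H^2$, so $H^1(V,T_V)$ surjects onto the finite-dimensional space $H^1(T_V|_{\beta_0})$. Choose vector fields $\theta_1,\dots,\theta_r$ on $V_1\cap V_2$ whose \v Cech classes span this space. They also span $H^1(T_V|_\beta)$ for $0\le\beta\le\beta_0$.

Extend scalars to $k=\C(u_1,\dots,u_r)$. This preserves the hypotheses and the conclusion. Let $A=k[[t]]$. Glue the trivial formal deformations of $V_1$ and $V_2$ over $A$ by the automorphism $\exp(t\sum_ju_j\theta_j)$. We obtain a $t$-adic formal scheme $\cV$, smooth over $A$, with special fiber $V$.

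On each of the two charts, $\partial/\partial u_j$ acts on the structure sheaf through the coefficients. Call these derivations $\partial_j^{(1)}$ and $\partial_j^{(2)}$. Differentiating the gluing map gives, on the overlap,
\begin{equation}\label{KS}
\partial_j^{(1)}-\partial_j^{(2)}=t\kappa_j,
\end{equation}
where $\kappa_j$ is a section of $T_{\cV/A}$ that reduces to $\pm\theta_j$ modulo $t$.

\smallskip
\emph{Step 2: if an effective Cartier divisor $\cD\subset\cV$ has special fiber $\beta\le\beta_0$, then $\beta^2\ge0$.}
The formal scheme $\cD$ is flat and proper of relative dimension one over $A$. It is therefore the completion of a projective $A$-scheme. The reduced irreducible components of that scheme define Cartier divisors on $\cV$, since $\cV$ is regular. The special fibers of two distinct components have non-negative intersection number, as one sees on the generic fiber. So we may assume that $\cD$ is integral.

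Let $N=\cO_\cD(\cD)$. Consider the map $\delta:T_{\cV/A}|_\cD\to N$ given by $\kappa\mapsto\kappa(g)/g$, where $g$ is a local equation of $\cD$. The generic fiber of $\cD$ is a reduced curve in characteristic zero, so on it $\delta$ has cokernel of finite length. Thus $H^1(\delta)$ is surjective after inverting $t$.

The classes of the $\kappa_j$ generate $H^1(T_{\cV/A}|_\cD)$ by Nakayama's lemma. By \eqref{KS}, $t\,\delta(\kappa_j)$ is the coboundary of the sections $\partial_j^{(1)}(g)/g$ and $\partial_j^{(2)}(g)/g$ of $N$ on the two charts. Hence $H^1(N)[1/t]=0$. By flatness, and since $K_V\cdot\beta=0$,
\[
0\le\chi(\cO_\beta(\beta))=\beta^2/2.
\]

\smallskip
\emph{Step 3: deforming $E$.}
The obstructions to lifting $E$ successively modulo powers of $t$ lie in $\Ext^2_V(E,E)=0$ \cite[Theorem 3.1.1]{Lie}. The derived limit of a compatible system of lifts is a perfect complex $\cE$ on $\cV$ with $\cE\otimes_Ak\cong E$ \cite[More on Algebra, Taking limits of complexes]{Sta}.

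On the open formal subscheme $\cU=\cV\setminus Z$, the complex $\cE$ is a line bundle on a divisor which is affine and smooth over $A$. So $\Ext^1_\cU(\cE,\cE)$ is the module of sections of the normal bundle, and it has no $t$-torsion.

Let $M$ be the kernel of $\Ext^1_\cV(\cE,\cE)\to\Ext^1_\cU(\cE,\cE)$. By (3), any $e\in M$ maps to zero in $\Ext^1_V(E,E)$. Thus $e=te'$ for some $e'$, and $e'\in M$ by torsion-freeness. So $M=tM$. But $M$ is the kernel of a map of derived $t$-complete modules, hence is derived $t$-complete. It follows that $M=0$.

\smallskip
\emph{Step 4: the sheaves $\cH^i=\cH^i(\cE)$ are $t$-torsion for $i\ne0$.}
We first note that $\Ext^p$ between coherent sheaves on $\cV$ is $t$-torsion for $p\ge3$. Indeed, coherent sheaves on $\cV$ have no cohomology above degree one. The sheaf $\mathcal{E}xt^q$ is supported in codimension at least $q$. Modulo $t$-torsion it is therefore zero for $q\ge3$, and supported on finitely many points for $q=2$.

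So after inverting $t$, the term $E_2^{1,0}$ survives in the spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p_\cV(\cH^i,\cH^{i+q})\Longrightarrow\Ext^{p+q}_\cV(\cE,\cE).
\]
Fix $i\neq0$. A class in $\Ext^1(\cH^i,\cH^i)[1/t]$ is then represented by an element $e\in\Ext^1_\cV(\cE,\cE)[1/t]$. On $\cU$ the spectral sequence has a single row and $\cH^i$ vanishes, so $e|_\cU=0$. By Step 3, $e=0$. Therefore $\Ext^1(\cH^i,\cH^i)[1/t]=0$.

Let $\cF^i$ be $\cH^i$ modulo its $t$-torsion, and suppose $\cF^i\neq0$. The sheaf $F^i=\cF^i/t\cF^i$ is a quotient of $\cH^i/t\cH^i\subset\cH^i(E)$. Hence $\beta=[F^i]$ satisfies $\beta\le\beta_0$. The perfect complex of $A$-modules $\RHom(\cF^i,\cF^i)$ reduces to $\RHom(F^i,F^i)$. After inverting $t$ it has non-zero cohomology in degree zero and none in odd degrees. Thus
\[
-\beta^2=\chi(F^i,F^i)>0.
\]
On the other hand, the determinant divisor of the torsion sheaf $\cF^i$ is an effective Cartier divisor on $\cV$ with special fiber $\beta$. This contradicts Step 2, so $\cF^i=0$.

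\smallskip
Finally, localize at the generic point of a curve in $V$. There the $t$-torsion of each $\cH^i$ has finite length, so the kernel and cokernel of $t$ on it have the same length. It therefore contributes nothing to the cycle of $E=\cE\otimes_Ak$. We conclude that $[E]=[\cF^0/t\cF^0]$, where $\cF^0$ is $\cH^0$ modulo its $t$-torsion. This cycle is effective.
\end{proof}

\subsection{Preliminaries: Relative Jacobians}
Assume in this subsection that $X$ is Gorenstein, with a minimal elliptic fibration $X\to B$. Then $S\to B$ is a smooth relatively minimal elliptic surface. We write $(\beta,c)$ for the numerical class of a complex of rank zero on $S$ with first Chern class $\beta$ and Euler characteristic $c$. A curve is \emph{vertical} if it lies in a fiber.

\begin{proposition}\label{jac}
Let $a,b>0$ and $\gcd(b,a\lambda_X)=1$. There is a surface $J_X(a,b)$ with the same Du Val singularities as $X$ and a minimal elliptic fibration over $B$, together with an equivalence
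\[
\Perf J_X(a,b)\to\Perf X.
\]
For general $p\in B$, the equivalence sends the points over $p$ to the stable bundles of rank $a$ and degree $b$ on $X_p$.
\end{proposition}

\begin{proof}
We follow Bridgeland's construction \cite{Bri} on $S$, with a polarization close to those pulled back from $X$. Put $v=(aF,b)$. By \eqref{RR} and the coprimality assumption, there is $u\in\sigma^*\Perf X$ with $\chi(u,v)=1$. For any class $(\beta,c)$ we then have
\begin{equation}\label{div}
b\,\chi\bigl(u,(\beta,c)\bigr)=c-c_1(u)\cdot(b\beta-caF).
\end{equation}

\smallskip
\emph{The polarization.}
Suppose that a pure sheaf of class $v$ has a non-zero proper saturated subsheaf of class $(\beta,c)$ with the same slope for a real ample class $\eta$. Then $0<c<b$ and $\eta\cdot(b\beta-caF)=0$. There are finitely many possibilities for $(\beta,c)$, and $b\beta-caF\not\equiv0$ by \eqref{div}. So finitely many hyperplanes divide the ample cone of $S$ into open chambers. In each chamber, stability for the class $v$ is constant and agrees with semistability. Choose a chamber $\mathcal C$ whose closure contains the pullback of a non-empty open subset of the ample cone of $X$.

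\smallskip
\emph{The moduli space.}
Let $T$ be the closure, in the moduli space of $\mathcal C$-stable sheaves of class $v$, of the two-dimensional family of stable bundles on smooth fibers. Any stable sheaf $G$ of class $v$ satisfies
\[
\dim\Ext^1(G,G)=1+\dim\Hom(G,G\otimes\omega_S)\le2.
\]
Hence $T$ is a smooth projective surface, and its sheaves satisfy $G\cong G\otimes\omega_S$. There is a universal sheaf $\mathcal G$ because $\chi(u,v)=1$. For a complete smooth two-dimensional fine moduli space of such sheaves, the universal sheaf defines an equivalence $\Xi:\D^b(T)\to\D^b(S)$ \cite[Section 2]{BM}.

Taking supports gives an elliptic fibration $T\to B$, and $\Xi$ matches complexes supported over a given point of $B$. Since $\Xi$ commutes with Serre functors, $K_T$ has degree zero on vertical curves.

Let $N$ be a complex supported on fibers of $T$, and let $(\beta,c)$ be the class of $\Xi(N)$. Points are sent to the class $v$, so
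\[
\gamma([N])=b\beta-caF
\]
depends only on the cycle $[N]$, and does so additively. We claim that
\begin{equation}\label{pos}
\eta\cdot\gamma(C')>0
\end{equation}
for every vertical curve $C'\subset T$ and every very ample $\eta\in\mathcal C$. Put $P(n)=na\,\eta\cdot F+b$ and $L_n=\det\pi_{T*}\mathcal G(n\eta)$. By the construction of the moduli space as a GIT quotient, $L_l^{P(m)}\otimes L_m^{-P(l)}$ is ample for $l\gg m\gg0$ \cite[Sections 4.3 and 8.1]{HL}. Taking $N=\cO_{C'}$, we find that its degree on $C'$ is
\[
P(m)(l\,\eta\cdot\beta+c)-P(l)(m\,\eta\cdot\beta+c)=(l-m)\,\eta\cdot\gamma(C').
\]
This proves \eqref{pos}.

\smallskip
\emph{The curves to be contracted.}
For $C\in\Delta$ put $N_C=\Xi^{-1}(\cO_C(-1))$. Since $b>0$, stability gives $\Hom(\mathcal G_z,\cO_C(-1))=0$ for all $z\in T$. So the derived fibers of $N_C$ lie in degrees $-1$ and $0$, and they vanish outside one fiber of $T\to B$. Thus $N_C$ is a pure sheaf of dimension one. Its cycle $D_C$ satisfies $\gamma(D_C)=bC$. By \eqref{RR}, the $D_C$ have the same intersection matrix as $\Delta$. Let $\Gamma$ be the set of all components of the $D_C$.

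Let $C'\in\Gamma$. By \eqref{pos}, for $H$ in an open subset of the ample cone of $X$, the function $\sigma^*H\cdot\gamma(-)$ is non-negative on vertical curves. It vanishes on each $D_C$, and hence on $C'$. Therefore $\gamma(C')$ is orthogonal to $\sigma^*\Pic X$.

Let $(\beta,c)$ be the class of $\Xi(\cO_{C'})$. By \eqref{div}, $b$ divides $c$. Adding to $\cO_{C'}$ shifts of structure sheaves of points of $C'$, we obtain $N$ with $[N]=C'$ and $\chi(\Xi N)=0$. The cycle $[\Xi N]$ lies in one fiber and is orthogonal to $\sigma^*\Pic X$. Since $X$ is $\Q$-factorial,
\[
[\Xi N]\equiv\sum_{C\in\Delta}q_CC\qquad\text{with }q_C\in\Q.
\]
By Zariski's lemma, the difference of the two sides is a combination of full fibers whose coefficients sum to zero. No full fiber is supported on $\Delta$, so at most one coefficient is non-zero, and the difference vanishes. In particular $q_C\in\Z$. Applying $\Xi^{-1}$ gives $C'\equiv\sum q_CD_C$.

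Thus $\Gamma$ and $\{D_C\}$ span the same negative definite lattice. Distinct irreducible curves in a negative definite lattice are linearly independent. As $K_T$ has degree zero on them, $\Gamma$ is a configuration. Both $\Gamma$ and $\{D_C\}$ are bases of the root system of this lattice, and each $D_C$ is positive with respect to $\Gamma$. Hence $\{D_C\}=\Gamma$, and $N_C$ is a line bundle on the $(-2)$-curve $D_C$.

The complex $\Xi^{-1}(u)$ has rank $\chi(u,v)=1$, and $\chi(\Xi^{-1}u,N_C)=0$. With $L=\det\Xi^{-1}(u)$, formula \eqref{RR} gives $N_C\cong L\otimes\cO_{D_C}(-1)$. By Lemma \ref{desc}, the functor $\Xi(L\otimes-)$ restricts to an equivalence $\Perf T_\Gamma\to\Perf X$. We set $J_X(a,b)=T_\Gamma$.
\end{proof}

\begin{remark}
We fix one chamber $\mathcal C$ for each pair $(a,b)$. By Proposition \ref{bir} below, another choice changes $J_X(a,b)$ by flops.
\end{remark}

\subsection{The proof of Theorem A}
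We begin with birational equivalences. No assumption on $K_X$ is needed here.

\begin{proposition}\label{bir}
Let $X$ satisfy $(*)$, and let $\Phi:\Perf Y\to\Perf X$ be a birational equivalence. Then $Y$ is obtained from $X$ by a sequence of flops.
\end{proposition}

\begin{proof}
Let $Z\subset S$ be the union of $\sigma^{-1}(X\setminus U_X)$ and the curves of $\Delta$. By Lemma \ref{std}, $Z$ lies in the smooth locus of $S$, and $K_S$ has degree zero on its components. We identify $U=S\setminus Z$ with an open subset of $Y$. The surface $Y$ is normal on $U$ and Gorenstein outside $U$, so it is Cohen--Macaulay.

Consider the fully faithful functors
\[
\Psi=T_{C_n}\cdots T_{C_1}\sigma^*\Phi:\Perf Y\to\Perf S,
\]
where the $C_i\subset Z$ are $(-2)$-curves. After a shift of $\Phi$, the kernel of each $\Psi$ is a line bundle on the diagonal of $U$, over both $U\times S$ and $Y\times U$. Each $\Psi$ remains fully faithful on $\D(\Qcoh Y)$, since it preserves coproducts and compact objects.

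Fix a very ample divisor $H$ on $Y$ and a general $D\in|H|$. The curve $D$ is integral, and $D\cap U$ is smooth and misses the singular points of $U$. Let $D'$ be the closure of $D\cap U$ in $S$. Put $E=\Psi(\cO_D)$ and
\[
h=[E]=D'+\xi,
\]
where $\xi$ is supported on $Z$. By \eqref{RR}, $h^2=-\chi(\cO_D,\cO_D)=H^2$.

\smallskip
\emph{Step 1: $\xi$ is effective for every $\Psi$.}
Choose two ample divisors on $S$ that meet in a finite set $\Sigma\subset U$ containing the singular points of $S$ and a point of $D\cap U$. Then $V=S\setminus\Sigma$ is smooth, contains $Z$, and is covered by two affine open sets. The curve $D\setminus\Sigma$ is affine.

The open sets $Y\setminus\Sigma$ and $V$ have the same preimage in the support of the kernel of $\Psi$. So $\Psi$ intertwines the localization functors $j_*j^*$ of these two open sets. The same holds for $U\setminus\Sigma\subset Y$ and $V\setminus Z\subset S$. By full faithfulness,
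\[
\Ext^i_V(E,E)\cong\Ext^i_{Y\setminus\Sigma}(\cO_D,\cO_D),
\]
compatibly with restriction to $U\setminus\Sigma$. The right side is zero for $i=2$, and is $H^0(D\setminus\Sigma,\cO_D(D))$ for $i=1$. Restriction is injective on the latter because $D$ is integral. Proposition \ref{eff} now gives $\xi\ge0$.

\smallskip
\emph{Step 2: a morphism $S\to Y$.}
Suppose $h\cdot C<0$ for a component $C$ of $Z$. Since $h$ is effective, $C^2<0$, and $C$ is a $(-2)$-curve by adjunction. Replacing $\Psi$ by $T_C\Psi$ replaces $h$ by $s_C(h)=h+(h\cdot C)C$. This makes $\xi$ strictly smaller, and $\xi$ remains effective by Step 1. After finitely many such replacements, $h$ is non-negative on all components of $Z$.

The curve $D'$ is a general member of the linear system without fixed components that defines the birational map $\tau:S\dashrightarrow Y$. Its base points lie on $Z$, hence in the smooth locus. So $D'$ is nef and $D'^2\ge H^2$, with equality only if there are no base points. Now
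\[
H^2=h^2=h\cdot\xi+D'\cdot\xi+D'^2,
\]
and the first two terms on the right are non-negative. Hence both vanish and $\tau$ is a morphism. Moreover $\xi^2=h\cdot\xi-D'\cdot\xi=0$. By the Hodge index theorem $\xi\equiv0$, and so $\xi=0$. Thus $h=D'=\tau^*D$.

The curves contracted by $\tau$ lie in $Z$, so they form a configuration $\Gamma$. The normalization of $Y$ is $S_\Gamma$.

\smallskip
\emph{Step 3: $Y$ is normal.}
The curve $D$ lies in the Gorenstein locus of $Y$, and $\Psi(\cO_Y)$ has rank one. By Serre duality on $Y$ and \eqref{RR},
\[
K_Y\cdot D=\chi(\cO_D,\cO_Y)-\chi(\cO_Y,\cO_D)=\chi(E,\Psi\cO_Y)-\chi(\Psi\cO_Y,E)=K_S\cdot D'.
\]
By adjunction, $D$ has the same arithmetic genus as its normalization $D'$. So $D$ is smooth, and $Y$ has only isolated singularities. Being Cohen--Macaulay, $Y$ is normal. Thus $Y=S_\Gamma$.

\smallskip
\emph{Step 4: comparison of $\Delta$ and $\Gamma$.}
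The cycle $h_0=[\sigma^*\Phi(\cO_D)]$ is orthogonal to $\Delta$, and $\tau^*D=w(h_0)$ for some $w\in\mathsf W$. For $C\in\Delta$, the root $w(C)$ is therefore orthogonal to the nef divisor $\tau^*D$. Its coefficients all have the same sign, so it is supported on $\Gamma$. Hence $w(\Z\Delta)\subset\Z\Gamma$ and $|\Delta|\le|\Gamma|$.

We now know that $Y$ satisfies $(*)$. The same argument applied to $\Phi^{-1}$ gives $|\Gamma|\le|\Delta|$. Since $w(\Z\Delta)$ is a direct summand of $Q$, it equals $\Z\Gamma$. Lemma \ref{deo} completes the proof.
\end{proof}

\begin{lemma}\label{fib}
Let $X$ be as in Theorem A, and suppose that $\Phi:\Perf Y\to\Perf X$ is not birational. Then $X$ is Gorenstein and has a minimal elliptic fibration, and $W_y$ is a general fiber for general $y$.
\end{lemma}

\begin{proof}
Both $X$ and $Y$ are Gorenstein by Lemmas \ref{gor} and \ref{std}. On a Gorenstein surface, the Euler form on perfect complexes is symmetric exactly when $K\equiv0$. This follows from Serre duality and the Hodge index theorem. So $K_X\not\equiv0$ implies $K_Y\not\equiv0$. By Lemma \ref{gor}, no fiber of $W$ is a whole surface. Hence all $W_y$ and all $W^x$ are connected curves.

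Fix $y\in Y$ and choose a point $x_i$ on each component of $W_y$. Let $y'$ be a smooth point of $Y$ outside the curves $W^{x_i}$. Then $y'\ne y$, and $W_y\cap W_{y'}$ is finite. This finite set is the support of $\Phi(k(y'))^\vee\otimes\Phi(k(y))$, a complex with no hypercohomology. So $W_y\cap W_{y'}=\emptyset$. Similarly, a general $W_{y'}$ misses any given finite subset of $X$, such as the singular locus.

Taking a component of a general $W_{y'}$, we obtain an algebraic family of irreducible curves in the smooth locus of $X$ whose general members are disjoint. Three pairwise disjoint, numerically equivalent irreducible curves on a smooth projective surface are supports of fibers of a morphism, with connected fibers, to a smooth curve \cite[Theorem 2.1]{Tot}. We get $S\to B$ having the general members of our family as fibers. It contracts $\Delta$, so it descends to $X\to B$. The general fiber has canonical degree zero and is therefore elliptic.

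Each $W_y$ is connected and misses a fiber, so it lies in a fiber. A general point of any vertical curve lies in some $W_y$, which must then contain that curve. Thus $K_X$ has degree zero on all vertical curves. For general $y$, the curve $W_y$ contains no component of any given finite set of fibers, so it is a general fiber.
\end{proof}

\begin{proof}[Proof of Theorem A]
The surfaces listed are partners of $X$ by Lemma \ref{flop} and Proposition \ref{jac}. Conversely, let $\Phi:\Perf Y\to\Perf X$ be an equivalence. If it is birational, we apply Proposition \ref{bir}. Otherwise we are in the situation of Lemma \ref{fib}.

We use the following observation. Let $G\neq0$ be a complex supported on a smooth fiber of an elliptic surface, with $\dim\Ext^1(G,G)=2$. Then $G$ is a shifted sheaf. Indeed, the canonical bundle is trivial near the fiber, and each non-zero cohomology sheaf $\cH^i$ has $\chi(\cH^i,\cH^i)=0$. So $\dim\Ext^1(\cH^i,\cH^i)\ge2$ by Serre duality. On the other hand, $\sum_i\dim\Ext^1(\cH^i,\cH^i)\le\dim\Ext^1(G,G)$ on a smooth surface \cite[Section 2]{BM}.

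Apply this to $G=\Phi(k(y))$ for general $y$. After a shift of $\Phi$, it is a sheaf of class $(aF,b)$ with $a>0$. After tensoring with an ample line bundle, $b>0$. Since $\chi(\Phi\cO_Y,G)=1$, formula \eqref{RR} gives $\gcd(b,a\lambda_X)=1$.

Let $\Phi':\Perf Y\to\Perf J_X(a,b)$ be the composite of $\Phi$ with the inverse of the equivalence in Proposition \ref{jac}. Then $\Phi'(k(y))$ is supported on a smooth fiber and has the numerical class of a point. By the observation it is a shifted sheaf, so its support is finite. Thus $\Phi'$ is birational. By Proposition \ref{bir}, $Y$ is obtained from $J_X(a,b)$ by flops.
\end{proof}

\begin{proof}[Proof of Corollaries B and C]
Case (2) of Theorem A does not occur when $X$ is strictly Cohen--Macaulay. If moreover $\Delta=\emptyset$, every flop of $X$ is $X$ itself. This proves Corollary B.

Flops and relative Jacobians preserve the Dynkin type of $\Delta$ and do not affect the non-Gorenstein points. This gives the first statement of Corollary C.

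Suppose that $X$ has a minimal elliptic fibration. Every partner is a contraction of one of the relatively minimal elliptic surfaces $S$ or $T$ above. These are partners of the smooth surface $S$, so there are finitely many of them \cite{BM,Kaw}. On each, the canonical class is numerically a non-zero multiple of the fiber. So its $(-2)$-curves are vertical and finite in number, and $X$ has finitely many partners.

If there is no such fibration, every partner has the form $S_\Gamma$. It then suffices that $S$ have finitely many $(-2)$-curves. This holds when a resolution has positive Kodaira dimension. Indeed, a $(-2)$-curve is then either a fixed component of a pluricanonical system defining the Iitaka fibration, or one of the finitely many negative curves contracted by that system.
\end{proof}

\end{document}
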